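\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ch}{\operatorname{ch}}
\def\ge{\geqslant}
\def\le{\leqslant}


\title[Birational automorphisms of varieties without points]{Finite groups of birational automorphisms of varieties without points}
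\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give sharp bounds for the exponents and orders of finite $p$-groups acting birationally on a variety with a non-zero Rost--Merkurjev number. They apply to the Severi--Brauer varieties of all division algebras of degree $p^n$, and to all anisotropic quadrics of dimension $2^m-1$. We also bound all finite groups acting birationally on generic complete intersections and on generic diagonal hypersurfaces, and classify them for generic quadrics of every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A variety without points over its field of definition often has far fewer symmetries than it acquires over the algebraic closure. For del Pezzo surfaces this is measured by Jordan constants in \cite{SVik} and \cite{STV}. If the field contains enough roots of unity, the effect may be so strong that the orders of finite groups themselves are bounded. We say that a group has \emph{bounded finite subgroups} (respectively, \emph{bounded finite $p$-subgroups}) if the orders of such subgroups have a common upper bound. For biregular automorphisms the following is known in every dimension; see also \cite{BZ}.

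\begin{theorem}[{\cite[Theorems~1.2 and~1.3]{SV-groups}}]
\label{theorem:SV}
Let $\KK$ be a field of characteristic zero containing all roots of unity.
\begin{itemize}
\item[(i)] If $X$ is the Severi--Brauer variety of a central simple $\KK$-algebra $A$, then $\Aut(X)$ has bounded finite subgroups exactly when $A$ is a division algebra. In this case their exponents divide $\deg A$.
\item[(ii)] If $X$ is a smooth quadric of odd dimension $d$ without $\KK$-points, then the finite subgroups of $\Aut(X)$ have the form $\mumu_2^r$ with $r\le d+1$.
\end{itemize}
\end{theorem}

The group $\Bir(X)$ of birational automorphisms of such a variety is a twisted form of a Cremona group, and is much harder to control. For surfaces the boundedness problem was solved in \cite{SV-surfaces}, and for forms of the plane there is a precise answer.

\begin{theorem}[{\cite{Shramov}}]
\label{theorem:Shramov}
Let $S$ be a non-trivial Severi--Brauer surface over a field of characteristic zero containing all roots of unity. Then any finite subgroup of $\Bir(S)$ embeds into $\mumu_3^3$.
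\end{theorem}

These results on surfaces rest on the explicit list of minimal models, and no such list exists in higher dimensions. Our purpose is to obtain bounds of the same kind in arbitrary dimension. We replace the classification by the characteristic numbers that occur in the degree formulas of Rost and Merkurjev \cite{Merkurjev}.

Fix a prime $p$ and variables $z_1,z_2,\ldots$, and put
\begin{equation}\label{eq:f}
f(x)=x+z_1x^p+z_2x^{p^2}+\ldots,\qquad h(x)=f(x)/x.
\end{equation}
For a vector bundle $E$ with Chern roots $x_i$ let $h(E)=\prod h(x_i)$, and for a smooth projective variety $X$ let
$$
\Phi(X)=\int_X h(T_X)^{-1}\in\ZZ[z_1,z_2,\ldots].
$$
The coefficients of $\Phi(X)$ are degrees of zero-cycles. Hence they are divisible by the index~$\ind(X)$, the greatest common divisor of the degrees of closed points of $X$.

\begin{definition}[{cf. \cite{Merkurjev}}]
\label{definition:rigid}
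Let $X$ be a smooth projective geometrically irreducible variety of positive dimension, and let $p^n$ be the largest power of $p$ dividing $\ind(X)$. We call~$X$ \emph{$p$-rigid of level $n$} if some coefficient of $\Phi(X)$ is not divisible by $p^{n+1}$.
\end{definition}

This is a numerical condition, unrelated to birational rigidity. It holds for Severi--Brauer varieties of division algebras of degree $p^n$, for anisotropic quadrics of dimension~$2^m-1$, for hypersurfaces of dimension $p^m-1$ whose degree and index both equal~$p^n$, and for the norm varieties used in the proof of the Bloch--Kato conjecture; see Section~\ref{section:examples}. The central result of the paper is the following.

\begin{theorem}\label{theorem:main}
Let $X$ be a $p$-rigid variety of level $n$ and dimension $d$ over a field $\KK$ of characteristic zero that contains a primitive root of unity of degree $p^{n+1}$. Let $G\subset\Bir(X)$ be a finite $p$-group. Then
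\begin{itemize}
\item[(i)] the exponent of $G$ divides $p^n$;
\item[(ii)] the order of $G$ divides $p^{n(d+1)}$.
\end{itemize}
Both bounds are sharp for every $p$, every $n\ge 1$, and every $d=p^m-1$ with $m\ge 1$.
\end{theorem}

This yields birational versions of Theorem~\ref{theorem:SV} for $p$-groups. In the first of them nothing is assumed about the order of $A$ in the Brauer group.

\begin{corollary}\label{corollary:SB}
Let $\KK$ be a field of characteristic zero containing all roots of unity of $p$-power degree. Let $X$ be the Severi--Brauer variety of a central simple $\KK$-algebra $A$ whose degree $q$ is divisible by $p$. Then $\Bir(X)$ has bounded finite $p$-subgroups if and only if $A$ is a division algebra and $q$ is a power of $p$. In this case their exponents divide $q$, and their orders divide $q^q$.
\end{corollary}

For $q=3$ these are the bounds of Theorem~\ref{theorem:Shramov}.

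\begin{corollary}\label{corollary:quadrics}
Let $\KK$ be a field of characteristic zero containing $\sqrt{-1}$, and let $X$ be a smooth quadric of dimension $2^m-1$, $m\ge 1$, without $\KK$-points. Then, up to isomorphism, the finite $2$-subgroups of $\Bir(X)$ are exactly the groups $\mumu_2^r$ with $r\le 2^m$.
\end{corollary}

Thus a single birational automorphism of order $4$ forces a quadric of such dimension over $\KK$ to have a point. One may compare this with \cite[\S3]{SVik}, where automorphisms of order $3$ or $5$ produce points on quartic del Pezzo surfaces.

For varieties with generic coefficients a second method treats all primes and all dimensions. The \emph{generic complete intersection} of type $(e_1,\ldots,e_c)$ in $\PP^M$ is defined by forms of degrees $e_1,\ldots,e_c$ whose coefficients are independent variables over a field $\Bbbk$. We regard it as a variety over the field generated over $\Bbbk$ by these variables.

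\begin{theorem}\label{theorem:generic}
Let $\Bbbk$ be a field of characteristic zero, and let $d\ge 1$.
\begin{itemize}
\item[(i)] Let $X\subset\PP^M$ be a generic complete intersection of dimension $d$ and degree $e\ge 2$. If $e$ is a power of a prime $p$, then every finite subgroup of $\Bir(X)$ has the form~$\mumu_p^r$ with $r\le M$. If $e$ is not a prime power, then $\Bir(X)$ is torsion free.
\item[(ii)] If $X$ is the generic quadric of dimension $d$, then, up to isomorphism, the finite subgroups of $\Bir(X)$ are exactly the groups $\mumu_2^r$ with $r\le d+1$.
\item[(iii)] Let $e\ge 2$, and let $X$ be the hypersurface
\begin{equation}\label{eq:diagonal}
x_0^e+a_1x_1^e+\ldots+a_{d+1}x_{d+1}^e=0
\end{equation}
over the field of rational functions $\Bbbk(a_1,\ldots,a_{d+1})$. Then every finite subgroup of~$\Bir(X)$ has exponent dividing $e$ and order dividing $e^{d+1}$. If $e$ is square free, every such subgroup embeds into $\mumu_e^{d+1}$. The bounds are sharp if $\Bbbk$ contains the $e$-th roots of unity.
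\end{itemize}
\end{theorem}

\begin{remark}
We do not obtain a complete birational version of Theorem~\ref{theorem:SV}. For an arbitrary division algebra of degree $p^n$, or an arbitrary quadric as in Corollary~\ref{corollary:quadrics}, our arguments say nothing about elements of order coprime to $p$. The condition of Definition~\ref{definition:rigid} alone cannot bound them, see Example~\ref{example:sharp}. It would be desirable to know whether their orders are bounded for all these varieties when the field contains all roots of unity.
\end{remark}

Let us indicate the origins of the methods. The numbers $\Phi(X)$, their birational invariance, and the basic examples of $p$-rigid varieties are due to Rost and Merkurjev~\cite{Merkurjev}. Haution \cite{Haution-fixed,Haution-ed} used Chern numbers and equivariant Chow groups to find fixed points and faithful representations of $p$-groups. His bounds for exponents come from the absence of roots of unity in the base field, whereas ours come from the absence of points. Theorem~\ref{theorem:generic} combines Minkowski's argument on torsion in congruence subgroups with a reduction to quasilinear hypersurfaces in characteristic $p$. The birational geometry of quasilinear quadrics was studied by Totaro \cite{Totaro}, and reduction modulo $p$ was applied to birational automorphisms of finite order of complex Fano hypersurfaces by Chen, Ji, and Stapleton~\cite{CJS}.

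\smallskip
Section~\ref{section:preliminaries} lists the standard tools that we use. Sections~\ref{section:exponents} and~\ref{section:orders} deal with exponents and orders of groups, respectively. Section~\ref{section:examples} provides examples of $p$-rigid varieties, and Section~\ref{section:generic} is devoted to varieties with generic coefficients. The results stated above are deduced in Section~\ref{section:results}.

\smallskip
\textbf{Notation and conventions.}
The symbol $\mumu_m$ stands for a cyclic group of order $m$, and $\zeta_m$ for a primitive $m$-th root of unity. Base fields have characteristic zero. Varieties are reduced and equidimensional, but may be reducible. A variety with an action of a finite group $G$ is \emph{$G$-irreducible} if $G$ permutes its irreducible components transitively. Identities and congruences between power series in $z=(z_1,z_2,\ldots)$ are understood coefficientwise.

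\section{Preliminaries}
\label{section:preliminaries}

Here we recall the facts about birational models and equivariant Chow rings needed below. First, the index is a birational invariant of smooth projective irreducible varieties; this is the Lang--Nishimura theorem applied over finite extensions of the base field.

\begin{theorem}[{see \cite[Lemma--Definition~3.1]{PS} and \cite[Chapter~3]{Kollar}}]
\label{theorem:resolution}
Let $G$ be a finite group.
\begin{itemize}
\item[(i)] If $X$ is irreducible and $G\subset\Bir(X)$, then $G$ acts faithfully and biregularly on a smooth projective variety birational to $X$.
\item[(ii)] Any projective $G$-variety has a projective equivariant resolution of singularities.
\item[(iii)] Let $W$ be a smooth projective $G$-variety, and let $Z\subset W$ be a nowhere dense invariant closed subset. After a sequence of blow ups with smooth invariant centers, the preimage of $Z$ becomes a union of smooth $G$-irreducible divisors.
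\end{itemize}
\end{theorem}

To get assertion~(iii) in this form, one takes an equivariant log resolution, and then blows up the strata of the resulting normal crossing divisor in the order of increasing dimension. This separates the components lying in one $G$-orbit.

\begin{theorem}[{\cite{AKMW}, \cite{AT}}]
\label{theorem:factorization}
Over any field of characteristic zero, a birational map between smooth projective irreducible varieties is a composition of blow ups of smooth projective varieties along smooth centers, and of their inverses.
\end{theorem}

We use the equivariant Chow rings $\CH_G^*$ of \cite{EG} and \cite{Totaro-BG}. Let $G\cong\mumu_m$, and suppose that $\zeta_m\in\KK$. Then the equivariant Chow ring of a point is
$$
R_G=\CH_G^*(\operatorname{Spec}\KK)=\ZZ[t]/(mt),
$$
where $t$ is the first Chern class of a faithful character. For a smooth projective $G$-variety~$W$ there is an $R_G$-linear push-forward $\int_W\colon \CH_G^*(W)\to R_G$, which lowers degrees by $\dim W$ and commutes with change of the group. In particular, putting $t=0$ gives the usual degree map.

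Let $V\subset W$ be a $G$-irreducible closed subvariety, and let $L$ be an equivariant line bundle on $W$. The group $G$ has an eigenvector $s$ in the $\KK$-vector space of rational sections of $L|_V$, and $s$ is non-zero on every component of $V$. Thus $s$ is an invariant rational section of a twist of $L|_V$ by a character, so that
\begin{equation}\label{eq:c1}
c_1(L)\cdot[V]=[\operatorname{div}s]+at[V]
\end{equation}
in $\CH_G^*(W)$ for some integer $a$.

\section{Exponents}
\label{section:exponents}

The aim of this section is to show that an automorphism of order $p^{n+1}$ is incompatible with $p$-rigidity of level $n$. Throughout, we set $N=p^{n+1}$ and $G=\mumu_N$, and assume that~$\zeta_N\in\KK$. A smooth projective variety will be called \emph{admissible} if the degrees of all its closed points are divisible by $p^n$. Any smooth projective variety with a morphism to an admissible one is admissible.

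\begin{lemma}[{cf. \cite{Haution-fixed}}]
\label{lemma:divisibility}
Let $H$ be a cyclic group of order dividing $N$, and let $W$ be an admissible $H$-variety. If $\alpha\in\CH_H^*(W)$ is an integral polynomial in Chern classes of equivariant vector bundles, then $\int_W\alpha\in p^nR_H$.
\end{lemma}

\begin{proof}
We may assume that $W$ is $H$-irreducible. An equivariant bundle $E$ of positive rank has a non-zero semi-invariant rational section. It gives an equivariant rational section of the bundle $\PP(E)\to W$ of lines in $E$. On an equivariant resolution of the closure of the image of this section, the pull-back of $E$ has an equivariant line subbundle. Pulling back along a birational morphism does not change the integral. Repeating this step, we reduce to the case when $\alpha$ is a product of first Chern classes of equivariant line bundles.

By \eqref{eq:c1}, such a class is an integral combination of the classes $t^j[V]$, where $V\subset W$ are $H$-irreducible closed subvarieties. If $\dim V>0$, then $\int_W[V]$ has negative degree, and so vanishes. If $\dim V=0$, then $\int_W[V]=\deg V$ is divisible by $p^n$.
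\end{proof}

For an admissible $G$-variety $W$, set
$$
\Phi_G(W)=\int_W h(T_W)^{-1}\bmod N\ \in\ (\ZZ/N\ZZ)[t][[z]].
$$
The value of $\Phi_G(W)$ at $t=0$ is $\Phi(W)\bmod N$. The series $f$ from \eqref{eq:f} is additive modulo~$p$. Lemma~\ref{lemma:divisibility} supplies an extra factor $p^n$, and this turns additivity into relations modulo~$N$.

\begin{lemma}\label{lemma:divisors}
Let $D_1,\ldots,D_r$ be smooth invariant divisors on an admissible $G$-variety $W$. Suppose that $\sum m_i[D_i]=at$ in $\CH^1_G(W)$ for some integers $m_i$ and $a$. Then
$$
f(at)\,\Phi_G(W)=\sum m_i\Phi_G(D_i).
$$
\end{lemma}

\begin{proof}
Every coefficient of the series
$$
f(at)-\sum m_if([D_i])=f\Big(\sum m_i[D_i]\Big)-\sum m_if([D_i])
$$
is $p$ times an integral polynomial in the classes $[D_i]$. Multiply this series by $h(T_W)^{-1}$ and integrate. By Lemma~\ref{lemma:divisibility} the result is divisible by $N$. It remains to note that
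$$
\int_W f([D_i])\,h(T_W)^{-1}=\int_{D_i}h(\mathcal{N}_{D_i/W})\,h(T_W|_{D_i})^{-1}=\int_{D_i}h(T_{D_i})^{-1},
$$
where $\mathcal{N}$ denotes the normal bundle.
\end{proof}

\begin{lemma}\label{lemma:bundle}
Let $E$ be an equivariant vector bundle of rank $r\ge 2$ on an admissible $G$-variety $Z$. Then $\Phi_G(\PP(E))=0$.
\end{lemma}

\begin{proof}
Let $\rho\colon\PP(E)\to Z$ be the projection, and let $x_1,\ldots,x_r$ be the Chern roots of~$E$. The Euler sequence and the push-forward formula for a projective bundle give
$$
\rho_*\big(h(T_{\PP(E)/Z})^{-1}\big)=\sum_{i=1}^r\prod_{j\neq i}\frac{1}{(x_j-x_i)\,h(x_j-x_i)}=\sum_{i=1}^r\prod_{j\neq i}\frac{1}{f(x_j-x_i)}.
$$
The right side is a series in $z$ whose coefficients are symmetric polynomials in the variables~$x_i$ over $\ZZ$. Reduce it modulo $p$, invert the differences $x_j-x_i$, and put $y_i=f(x_i)$. Then $f(x_j-x_i)=y_j-y_i$, and the sum becomes
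$$
\sum_{i=1}^r\prod_{j\neq i}(y_j-y_i)^{-1},
$$
which is zero for $r\ge 2$ by Lagrange interpolation. Hence the coefficients of $\rho_*(h(T_{\PP(E)})^{-1})$ are $p$ times integral polynomials in the Chern classes of $E$ and $T_Z$. Now apply Lemma~\ref{lemma:divisibility} to $Z$.
\end{proof}

\begin{lemma}\label{lemma:blow-up}
Let $W'$ be the blow up of an admissible $G$-variety $W$ along a smooth invariant subvariety $Z$ of positive codimension. Then $\Phi_G(W')=\Phi_G(W)$.
\end{lemma}

\begin{proof}
Let $G$ act trivially on $\PP^1$, and blow up $W\times\PP^1$ along $Z\times\{0\}$. The result is an admissible $G$-variety with an invariant morphism to $\PP^1$. Its fiber over $\infty$ is $W$, and its fiber over $0$ is the sum of the smooth divisors $W'$ and $P=\PP(\mathcal{N}_{Z/W}\oplus\OO_Z)$. Lemma~\ref{lemma:divisors} with $a=0$ gives
$$
\Phi_G(W)=\Phi_G(W')+\Phi_G(P),
$$
and the last term vanishes by Lemma~\ref{lemma:bundle}.
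\end{proof}

Taking the trivial action and using Theorem~\ref{theorem:factorization}, we recover a special case of the degree formula of \cite{Merkurjev}.

\begin{corollary}\label{corollary:invariance}
If $X$ and $X'$ are birational irreducible admissible varieties, then $\Phi(X)\equiv\Phi(X')\pmod N$.
\end{corollary}

We come to the key step.

\begin{proposition}\label{proposition:constant}
Let $W$ be an admissible $G$-variety. Then $\Phi_G(W)$ does not depend on~$t$. If $W$ is irreducible and $G$ acts on it faithfully, then $\Phi_G(W)=0$.
\end{proposition}

\begin{proof}
We use induction on $\dim W$. Since $\Phi_G$ is additive with respect to disjoint unions, we may assume that $W$ is $G$-irreducible. There are three cases.

Suppose that $W$ is reducible. Let $W_0$ be one of its components, and let $H\subsetneq G$ be the stabilizer of $W_0$. The structure morphism of $W$ factors through $G/H$. Therefore, $\int_Wh(T_W)^{-1}$ is the image of $\int_{W_0}h(T_{W_0})^{-1}$ under the transfer $R_H\to R_G$. The restriction $R_G\to R_H$ is surjective, so by the projection formula the image of the transfer is contained in $[G:H]R_G\subset pR_G$. The integral over $W_0$ is divisible by $p^n$ by Lemma~\ref{lemma:divisibility}. Hence $\Phi_G(W)=0$.

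Suppose that $W$ is irreducible, and the action is not faithful. Then $G$ acts through its quotient $H\cong\mumu_{p^n}$, and $\int_Wh(T_W)^{-1}$ is the image of the corresponding $H$-equivariant integral under the map $R_H\to R_G$. By Lemma~\ref{lemma:divisibility} the coefficients of the latter integral lie in $p^nR_H$. But $p^n$ annihilates $R_H$ in all positive degrees. Hence $\Phi_G(W)$ does not depend on $t$.

Finally, suppose that $W$ is irreducible, and the action is faithful. By Kummer theory, every character of $G$ is the weight of a non-zero semi-invariant rational function on $W$. Thus there is such a function $\varphi$ with $[\operatorname{div}\varphi]=t$ in $\CH_G^1(W)$. By Theorem~\ref{theorem:resolution}(iii) and Lemma~\ref{lemma:blow-up} we may assume that $\operatorname{div}\varphi=\sum m_iD_i$, where $D_i$ are smooth invariant divisors; the sum is empty if $\dim W=0$. Lemma~\ref{lemma:divisors} gives
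$$
t\,h(t)\,\Phi_G(W)=\sum m_i\Phi_G(D_i).
$$
The right side does not depend on $t$ by induction, while the left side is divisible by $t$. So both sides vanish. In the ring $(\ZZ/N\ZZ)[t][[z]]$ the element $t$ is not a zero divisor, and $h(t)$ is invertible. We conclude that $\Phi_G(W)=0$.
\end{proof}

\begin{corollary}\label{corollary:exponent}
A $p$-rigid variety $X$ of level $n$ over $\KK$ has no birational automorphisms of order $p^{n+1}$.
\end{corollary}

\begin{proof}
Otherwise, by Theorem~\ref{theorem:resolution}(i), the group $G$ acts faithfully on a smooth projective variety $W$ birational to $X$. Since $\ind(W)=\ind(X)$, the variety $W$ is admissible. Corollary~\ref{corollary:invariance} and Proposition~\ref{proposition:constant} give $\Phi(X)\equiv\Phi(W)\equiv 0\pmod N$, contrary to Definition~\ref{definition:rigid}.
\end{proof}

\section{Orders}
\label{section:orders}

We now pass from exponents to orders. A finite subgroup of exponent $e$ in $\mathrm{GL}_d(\mathbb{C})$ has order at most $e^d$, see \cite{HP}. The next lemma is a counterpart of this fact for projective varieties.

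\begin{lemma}\label{lemma:order}
Let $G$ be a finite group of exponent dividing $e$ that acts faithfully on a smooth projective geometrically irreducible variety $W$ of dimension $d$. Then $|G|$ divides~$e^dc$ for every Chern number $c$ of $W$.
\end{lemma}

\begin{proof}
We may assume that the base field is algebraically closed. Write $c=\int_W\omega$, where $\omega=c_{i_1}(T_W)\cdots c_{i_r}(T_W)$ and $i_1+\ldots+i_r=d$. In the Grothendieck ring of $G$-equivariant vector bundles on $W$ consider the classes
$$
\alpha=\prod_{j=1}^r\gamma^{i_j}\big([T_W]-d\big),\qquad \beta=\psi^e(\alpha),
$$
where $\gamma^i$ and $\psi^e$ are the Grothendieck and Adams operations. The ordinary Chern character of $\gamma^i([T_W]-d)$ equals $c_i(T_W)$ up to terms of higher degree. So $\ch(\alpha)=\omega$ and $\ch(\beta)=e^d\omega$. By the Riemann--Roch theorem, the virtual representation $\chi(W,\beta)$ of $G$ has dimension $e^dc$.

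Let $g\in G$ be a non-trivial element. For an equivariant bundle $E$, decompose its restriction to the fixed locus $W^g$ into eigenbundles $E_\lambda$ of $g$, and put $\ch_g(E)=\sum\lambda\ch(E_\lambda)$. By the Lefschetz--Riemann--Roch formula \cite{Donovan}, the trace of $g$ on $\chi(W,E)$ is the integral over~$W^g$ of the product of $\ch_g(E)$ with a class independent of $E$. Since $g^e=1$, we have
$$
\ch_g(\psi^eE)=\sum\lambda^e\ch(\psi^eE_\lambda)=\ch(\psi^eE)|_{W^g}.
$$
By additivity this gives $\ch_g(\beta)=e^d\omega|_{W^g}$, which is zero because all components of $W^g$ have dimension less than $d$. Thus the character of $\chi(W,\beta)$ vanishes away from the identity. The multiplicity of the trivial representation in $\chi(W,\beta)$ is therefore $e^dc/|G|$, and so this number is an integer.
\end{proof}

\section{Examples of $p$-rigid varieties}
\label{section:examples}

This section contains the standard examples to which Theorem~\ref{theorem:main} applies, cf. \cite{Merkurjev}. Let~$X$ have dimension $d=p^m-1$, where $m\ge 1$. The coefficient of $z_m$ in $\Phi(X)$ is $-s_d(X)$, where $s_d(X)$ is the degree of the sum of $d$-th powers of the Chern roots of $T_X$. Hence $X$ is $p$-rigid whenever $s_d(X)$ and $\ind(X)$ have the same $p$-adic valuation.

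\begin{example}\label{example:SB}
Let $X$ be the Severi--Brauer variety of a division algebra of degree $p^n>1$. Then $\ind(X)=p^n$, $d=p^n-1$, and $s_d(X)=s_d(\PP^d)=p^n$. So $X$ is $p$-rigid of level $n$.
\end{example}

\begin{example}\label{example:hypersurface}
Let $X$ be a smooth hypersurface of dimension $d=p^m-1$ and degree $e$, and let $p^n>1$ be the largest power of $p$ dividing $e$. Then
$$
s_d(X)=e\,(d+2-e^d),
$$
and the second factor is congruent to $1$ modulo $p$. So $X$ is $p$-rigid of level $n$ provided that~$p^n$ divides $\ind(X)$. A quadric without points has index $2$ by Springer's theorem. Thus in dimension $2^m-1$ it is $2$-rigid of level $1$.
\end{example}

\begin{example}
Let $m\ge 1$. A norm variety for a non-trivial symbol in $K^M_{m+1}(\KK)/p$ has dimension $d=p^m-1$, its index is divisible by $p$, and its number $s_d$ is not divisible by~$p^2$, see \cite{SJ}. So it is $p$-rigid of level $1$.
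\end{example}

The following example shows that the bounds of Theorem~\ref{theorem:main} cannot be improved.

\begin{example}\label{example:sharp}
Let $\Bbbk$ be algebraically closed, and let $X$ be the hypersurface \eqref{eq:diagonal} over $\KK=\Bbbk(a_1,\ldots,a_{d+1})$. The group $\mumu_e^{d+1}$ acts faithfully on $X$ by scaling the coordinates.

We claim that $\ind(X)=e$. Put $a_0=1$, and let $v$ be the lexicographic valuation on~$\KK$, so that $v(a_1),\ldots,v(a_{d+1})$ is a basis of its value group. Suppose that $X$ has a point over a finite extension $\LL$ of $\KK$, and let $w$ be any extension of $v$ to $\LL$. Two non-zero terms of~\eqref{eq:diagonal} must have equal valuations at this point. So $v(a_i/a_j)\in e\,w(\LL^*)$ for some $i\neq j$, and $e$ divides the ramification index of $w$. The residue characteristic is zero, so $[\LL:\KK]$ is the sum over all $w$ of the products of the ramification index and the residue degree. Hence $e$ divides $[\LL:\KK]$, which proves the claim.

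Therefore, if $p$ divides $e$ and $d=p^m-1$, then $X$ is $p$-rigid. For $e=p^n$ we get a group of exponent $p^n$ and order $p^{n(d+1)}$ acting on a $p$-rigid variety of level $n$. For $e=p^n\ell$ with $\ell$ coprime to $p$ we get an automorphism of order $\ell$ on such a variety.
\end{example}

\begin{remark}
The root of unity in Theorem~\ref{theorem:main} is necessary: the real conic without points is $2$-rigid of level $1$, and has automorphisms of every finite order. Some restriction on the dimension in Corollary~\ref{corollary:quadrics} is necessary as well. Indeed, for a conic $C$ without points the quadric surface $C\times C$ is birational to $C\times\PP^1$.
\end{remark}

\section{Varieties with generic coefficients}
\label{section:generic}

In the generic case we will see that every birational automorphism is $p$-adically close to a linear one. Let $\Bbbk$ be an algebraically closed field of characteristic zero, and let $p$ be a prime. Extend the $p$-adic absolute value of $\mathbb{Q}$ to $\Bbbk$. Set $\pi=\zeta_p-1$, so that $|\pi|^{p-1}=|p|$.

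Consider a field of rational functions
$$
F=\Bbbk(b,x_1,\ldots,x_M),
$$
where $b$ is a finite collection of variables. Equip $F$ with the Gauss absolute value: for a polynomial, it is the maximum of the absolute values of the coefficients. Then $|F^*|=|\Bbbk^*|$. Residues will be marked by a tilde, so the residue field of $F$ is the field of rational functions $\tilde F=\tilde{\Bbbk}(\tilde b,\tilde x_1,\ldots,\tilde x_M)$. Put
$$
\Gamma=\{g\in\Aut(F/\Bbbk(b))\ :\ |g(x_i)-x_i|\le|\pi|\ \text{ for all } i\}.
$$

\begin{lemma}\label{lemma:Minkowski}
The set $\Gamma$ is a group. It is normalized by every automorphism of $F$ over~$\Bbbk(b)$ that preserves the absolute value. Each finite subgroup of $\Gamma$ has the form $\mumu_p^r$ with $r\le M$.
\end{lemma}

\begin{proof}
For $g\in\Gamma$ the inequality
\begin{equation}\label{eq:close}
|g(\varphi)-\varphi|\le|\pi|\cdot|\varphi|
\end{equation}
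holds for all polynomials $\varphi$, and hence for all $\varphi\in F$. Thus $\Gamma$ consists of the automorphisms over $\Bbbk(b)$ that satisfy \eqref{eq:close}. This gives the first two assertions.

For $g\in\Gamma$ and $|\varphi|\le 1$, let $\partial_g(\tilde\varphi)$ be the residue of $(g(\varphi)-\varphi)/\pi$. It follows from \eqref{eq:close} and the inequality $|\pi|<1$ that $\partial_g$ is a well defined derivation of $\tilde F$ over $\tilde{\Bbbk}(\tilde b)$, and that $\partial_{gg'}=\partial_g+\partial_{g'}$.

Let $G\subset\Gamma$ be finite, and let $g\in G$ have order $m>1$. By Kummer theory there is an element $\varphi\in F$ with $|\varphi|=1$ and $g(\varphi)=\zeta_m\varphi$. Then $|\zeta_m-1|\le|\pi|$, which is possible only for $m=p$. Moreover, $\partial_g(\tilde\varphi)\neq 0$. Hence $G$ embeds into the additive group of derivations, and so $G\cong\mumu_p^r$.

Choose generators $g_1,\ldots,g_r$ of $G$. Again by Kummer theory, there are $\varphi_1,\ldots,\varphi_r\in F$ of absolute value $1$ such that $g_i(\varphi_i)=\zeta_p\varphi_i$, and $g_i(\varphi_j)=\varphi_j$ for $j\neq i$. Then $\partial_{g_i}(\tilde\varphi_i)=\tilde\varphi_i$, and $\partial_{g_i}(\tilde\varphi_j)=0$ for $j\neq i$. So the derivations $\partial_{g_i}$ are linearly independent over $\tilde F$. The space of derivations of $\tilde F$ over $\tilde{\Bbbk}(\tilde b)$ has dimension $M$, whence $r\le M$.
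\end{proof}

\begin{lemma}\label{lemma:anisotropic}
Let $a_2,\ldots,a_s$ be distinct variables from $b$, and let $u_1,\ldots,u_s$ be monomials in $x_1,\ldots,x_M$. Suppose that $a_1\in F$ satisfies $|1+\sum_{j=1}^s a_ju_j^p|<1$. Then $|a_1|=1$, and for all $\theta_1,\ldots,\theta_s\in F$ one has
$$
\Big|\sum_{j=1}^s a_j\theta_j^p\Big|=\max_j|\theta_j|^p.
$$
\end{lemma}

\begin{proof}
The elements $1,\tilde a_2,\ldots,\tilde a_s$ are linearly independent over the subfield $\tilde F^p$ of $p$-th powers. By assumption $|a_1|\le 1$, and $\tilde a_1$ is a linear combination of them over $\tilde F^p$ with a non-zero coefficient at $1$. So $\tilde a_1,\ldots,\tilde a_s$ are also linearly independent over $\tilde F^p$. Now divide all $\theta_j$ by the largest of them, and pass to residues.
\end{proof}

In the next two lemmas we identify the group $\Bir(X)$ with the group of automorphisms of the function field of $X$ over the field of definition.

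\begin{lemma}\label{lemma:complete-intersection}
Let $X\subset\PP^M$ be the generic complete intersection of type $(e_1,\ldots,e_c)$, where $c<M$. Suppose that $p$ divides $e_1$. Then each finite subgroup of $\Bir(X)$ has the form $\mumu_p^r$ with $r\le M$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_M$ be affine coordinates, and let $u_1,\ldots,u_s$ be all non-constant monomials in them of degree at most $e_1/p$. Consider the equations
\begin{equation}\label{eq:ci}
1+\sum_{j=1}^s a_ju_j(x)^p+pH_1(x)=0,\qquad a'_l+H_l(x)=0\quad (2\le l\le c).
\end{equation}
Here $H_1$ involves all monomials of degree at most $e_1$, and $H_l$ for $l\ge 2$ involves all non-constant monomials of degree at most $e_l$. The coefficients of these polynomials, together with $a_j$ and $a'_l$, are independent variables; let $\KK$ be the field that they generate over $\Bbbk$. The coefficients of the equations \eqref{eq:ci} are algebraically independent over $\Bbbk$. So these equations define the extension of scalars $X_\KK$ for a suitable embedding of the field of definition of $X$ into $\KK$, and $\Bir(X)\subset\Bir(X_\KK)$.

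The equations can be solved for $a_1$ and $a'_l$. Thus the function field of $X_\KK$ is
$$
F=\Bbbk(b,x_1,\ldots,x_M),
$$
where $b$ consists of $a_2,\ldots,a_s$ and the coefficients of all $H_l$. By Lemma~\ref{lemma:Minkowski}, it is enough to check that every $g\in\Aut(F/\KK)$ lies in $\Gamma$.

Put $\delta_j=g(u_j)-u_j$ and $\delta=\max|\delta_j|$. Applying $g$ to the first equation and subtracting the original one, we get
\begin{equation}\label{eq:difference}
\sum_j a_j\delta_j^p=-\sum_j a_j\sum_{i=1}^{p-1}\binom{p}{i}u_j^{p-i}\delta_j^i-p\big(g(H_1)-H_1\big).
\end{equation}
By Lemma~\ref{lemma:anisotropic} the left side has absolute value $\delta^p$. Every monomial of $H_1$ is a product of at most $p$ monomials $u_j$, so $|g(H_1)-H_1|\le\max(\delta,\delta^p)$. Therefore, \eqref{eq:difference} gives
$$
\delta^p\le|p|\max(\delta,\delta^p).
$$
Since $|p|<1$, this means that $\delta\le|p|^{1/(p-1)}=|\pi|$. The variables $x_i$ are among the monomials $u_j$, and hence $g\in\Gamma$.
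\end{proof}

\begin{lemma}\label{lemma:diagonal}
Let $X$ be the hypersurface \eqref{eq:diagonal}, and suppose that $p$ divides $e$. Then any finite subgroup $G\subset\Bir(X)$ has a normal subgroup $G_0\cong\mumu_p^r$ with $r\le d+1$, such that~$G/G_0$ embeds into $\mumu_{e/p}^{d+1}$.
\end{lemma}

\begin{proof}
Put $x_0=1$ and solve \eqref{eq:diagonal} for $a_1$. This identifies the function field of $X$ with $F=\Bbbk(b,x_1,\ldots,x_{d+1})$, where $b=(a_2,\ldots,a_{d+1})$. Lemma~\ref{lemma:anisotropic} applies with $u_i=x_i^{e/p}$. Let $g\in\Bir(X)$, and put $\varepsilon_i=g(x_i)/x_i$. Then
\begin{equation}\label{eq:epsilon}
\sum_{i=1}^{d+1}a_iu_i^p(\varepsilon_i^e-1)=0.
\end{equation}
Regard $\mumu_e$ as a subgroup of $\Bbbk^*$. Let $\xi_i\in\mumu_e$ be a root of unity closest to $\varepsilon_i$, and put $\delta_i=|\varepsilon_i-\xi_i|$. For every $\xi\in\mumu_e$ we have $|\varepsilon_i-\xi|=\max(\delta_i,|\xi_i-\xi|)$. Thus
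$$
|\varepsilon_i^e-1|=\Pi(\delta_i),\qquad\text{where}\quad \Pi(y)=\prod_{\xi\in\mumu_e}\max(y,|1-\xi|).
$$
The function $\Pi$ is strictly increasing for $y\ge 0$.

Suppose that $\delta=\max\delta_i$ is greater than $|\pi|$, and let $I$ be the set of indices $i$ with $\delta_i=\delta$. For $i\in I$, $\xi\in\mumu_e$, and $\eta\in\mumu_p$ we have
$$
|(\varepsilon_i-\xi\eta)-(\varepsilon_i-\xi)|\le|\pi|<|\varepsilon_i-\xi|.
$$
Let $\theta_i$ be the product of the elements $\varepsilon_i-\xi$ over a set of representatives $\xi$ of $\mumu_e/\mumu_p$. It follows that
$$
|\varepsilon_i^e-1-\theta_i^p|<|\theta_i|^p=\Pi(\delta)
$$
for $i\in I$. The terms of \eqref{eq:epsilon} with $i\notin I$ have absolute value less than $\Pi(\delta)$. Hence
$$
\Big|\sum_{i\in I}a_i(u_i\theta_i)^p\Big|<\Pi(\delta),
$$
which contradicts Lemma~\ref{lemma:anisotropic}.

Therefore, $|g(x_i)-\xi_ix_i|\le|\pi|$ for all $i$. In other words, $\Bir(X)$ is generated by its intersection with $\Gamma$ and by the diagonal group $\Delta=\mumu_e^{d+1}$. The group $\Delta$ preserves the absolute value, and so normalizes $\Gamma$. Also, $\Delta\cap\Gamma=\mumu_p^{d+1}$. By Lemma~\ref{lemma:Minkowski} the subgroup $G_0=G\cap\Gamma$ has the required properties.
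\end{proof}

\section{Proofs of the main results}
\label{section:results}

It remains to put together the assertions obtained above.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Assertion~(i) is Corollary~\ref{corollary:exponent}. To prove~(ii), let $G$ act faithfully on a smooth projective variety $W$ birational to $X$. By Corollary~\ref{corollary:invariance}, some coefficient of~$\Phi(W)$ is not divisible by $p^{n+1}$. So $W$ has a Chern number $c$ that is not divisible by~$p^{n+1}$. By assertion~(i) and Lemma~\ref{lemma:order} the order of $G$ divides $p^{nd}c$. Being a power of $p$, it divides $p^{n(d+1)}$. Sharpness is shown in Example~\ref{example:sharp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:SB}]
If $A$ is a division algebra of degree $q=p^n$, then the bounds follow from Example~\ref{example:SB} and Theorem~\ref{theorem:main}, since $d+1=q$. We show that in all other cases~$\Bir(X)$ contains $\KK^*$, and hence cyclic $p$-groups of arbitrarily large order.

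If $A$ is not a division algebra, it contains an idempotent $\iota\neq 0,1$. Then the map $\lambda\mapsto\lambda\iota+1-\iota$ embeds $\KK^*$ into $A^*/\KK^*\cong\Aut(X)$.

If $A$ is a division algebra and $q$ is not a prime power, write $A\cong A_1\otimes A_2$, where the degrees $q_i$ of $A_i$ are coprime and $1<q_1<q_2$. Then $X$ is obtained from $\PP(V_1\otimes V_2)$, where $\dim V_i=q_i$, by twisting with a torsor under $\mathrm{PGL}(V_1)\times\mathrm{PGL}(V_2)$. Sending a linear map $V_1^*\to V_2$ to its image is an equivariant rational map to the Grassmannian $\mathrm{Gr}(q_1,V_2)$. It descends to a rational map $X\dashrightarrow Y$, where $Y$ is the variety of right ideals of reduced dimension $q_1$ in $A_2$. The closure of the generic fiber is a twisted linear subspace of $X_{\KK(Y)}$ of dimension $q_1^2-1$. So it is the Severi--Brauer variety of an algebra $B$ of degree $q_1^2$ that is Brauer equivalent to $A\otimes\KK(Y)$. The index of $A_2\otimes\KK(Y)$ divides both $q_1$ and $q_2$, so this algebra is split. Thus the index of $B$ divides $q_1$, and $B$ is not a division algebra. By the previous case,
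$$
\KK^*\subset B^*/\KK(Y)^*\subset\Bir(X).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:quadrics}]
By Example~\ref{example:hypersurface} and Theorem~\ref{theorem:main}, a finite $2$-subgroup of~$\Bir(X)$ has exponent at most $2$ and order at most $2^{2^m}$. Hence it is isomorphic to $\mumu_2^r$ with $r\le 2^m$. Conversely, $X$ is given by a diagonal form in $2^m+1$ variables, and changing their signs gives a faithful action of $\mumu_2^{2^m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:generic}]
Passing from $\Bbbk$ to its algebraic closure can only enlarge $\Bir(X)$, so for the upper bounds we may use the results of Section~\ref{section:generic}.

Every prime dividing $e=e_1\cdots e_c$ divides one of the degrees $e_l$. By Lemma~\ref{lemma:complete-intersection}, a finite subgroup of $\Bir(X)$ has the form $\mumu_p^r$ with $r\le M$ for each such prime $p$. If there are two such primes, the subgroup is trivial. This proves~(i). Assertion~(ii) follows, because $\mumu_2^{d+1}$ acts faithfully on every smooth quadric of dimension $d$.

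The bounds for the exponent and the order of a finite subgroup $G$ in~(iii) follow from Lemma~\ref{lemma:diagonal} applied to any prime divisor of $e$. The diagonal group attains them if $\zeta_e\in\Bbbk$. Let $e$ be square free. If $e$ is prime, the same lemma shows that $G$ is abelian. Otherwise it shows that the commutator subgroup of $G$ is a $p$-group for two different primes $p$, so~$G$ is again abelian. An abelian group of exponent dividing a square free number $e$ and of order dividing $e^{d+1}$ embeds into $\mumu_e^{d+1}$.
\end{proof}

\end{document}
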